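\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{claim}{\sc Claim}
\newtheorem{defin}{\sc Definition}
\newtheorem{rem}{\sc Remark}
\newtheorem{ex}{\sc Example}
\newenvironment{proof}{\par\noindent{\sc Proof.}\ }{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\newenvironment{definition}{\begin{defin}\rm}{\end{defin}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{example}{\begin{ex}\rm}{\hspace*{\fill}$\Diamond$\end{ex}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Gen}{\operatorname{Gen}}

\title{A Kolmogorov Complexity Characterization of\\
Deterministic Context-free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Vit\'anyi proved that a language is regular iff its residuals
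have uniformly bounded Kolmogorov complexity. We extend their theorem
to the deterministic context-free languages. A language is
deterministic context-free iff the residual of every word can be
obtained from residuals of shorter words by a prefix-free substitution
of uniformly bounded complexity. The substitutions for different words
need not be related in any way. We also find the exact slack in the
regular characterization: the constant bound can be raised to
$\log\log n-\omega(1)$, but not to $\log\log n+O(1)$.
\end{abstract}

\section{Introduction}

Kolmogorov complexity can tell whether a language has a finite
automaton. We show that it can also tell whether a language has a
deterministic pushdown automaton. The criterion mentions neither states
nor a stack. Its proof takes some work, but the result is easy to use,
for positive as well as for negative answers.

\subsection{Prelude}

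The {\em residual} of a word $x$ in a language $L$ is
$L_x=\{y:xy\in L\}$. The Regular KC-Characterization of Li and
Vit\'anyi \cite{LV95} says that $L$ is regular iff every $L_x$ can be
described in a constant number of bits. For deterministic context-free
languages (dcfls) they proposed a necessary condition, the KC-DCFL
Lemma, about inputs that begin with a long periodic word. Glier
\cite{Gl03} gave a counterexample to that lemma and a corrected
version, and Rubtsov \cite{Ru18} gave a combinatorial analogue. Like
the iteration theorems of \cite{Ha78,Yu89}, these results state
necessary conditions only.

Exact descriptions of the dcfls are known in other terms. They use
controlled rewriting systems and the right congruences these generate
\cite{Cho82,Se90}, recursive schemes or first-order grammars
\cite{Co78,Ja10}, or pushdown graphs, which Muller and Schupp
\cite{MS85} characterized by their ends. For context-free languages
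there is Wechler's criterion \cite{We83}, which asks for a finitely
generated algebra closed under residuals. In these approaches one
supplies a rewriting system, grammar, graph, or algebra whose parts fit
together from one input symbol to the next. The attraction of the
Regular KC-Characterization is that one may describe each residual
separately, by whatever means. We know of no earlier characterization
of the dcfls with this feature.

\subsection{Outline of the Paper}

Section~\ref{sec.kc} fixes notation. Section~\ref{sec.reg} sharpens the
Regular KC-Characterization to an optimal gap theorem. Its proof is
short, and rests on the refinement argument of Moore \cite{Mo56}.

Section~\ref{sec.dcfl} contains the main result,
Theorem~\ref{thm.dcfl}. In describing $L_x$ we now allow ourselves to
hand over the rest of the input to the residual of a shorter word. The
languages that still have descriptions of bounded complexity are
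exactly the dcfls. If no handing over is allowed, we are back at the
theorem of Li and Vit\'anyi. The first open question in \cite{LV95}
asks for a KC-characterization of the context-free languages.
Theorem~\ref{thm.dcfl} gives one for the deterministic class; we leave
the nondeterministic class open. The difficult implication, which
builds a pushdown automaton out of unrelated descriptions, is proved in
the Appendix.

\section{Kolmogorov Complexity}\label{sec.kc}

We write $l(x)$ for the length of $x$, $\epsilon$ for the empty word,
and $C(x)$ and $C(x|y)$ for plain and conditional Kolmogorov
complexity. Logarithms are binary. A word counts as a prefix of itself,
and $\Sigma$ is a finite nonempty alphabet. For automata we follow
\cite{HU79}.

List the words over an alphabet by length, and alphabetically within
each length. The {\em characteristic sequence} of a language has $i$th
bit 1 iff the $i$th word is in the language. We write $\chi^x$ for the
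characteristic sequence of $L_x$, and $\omega_{1:n}$ for the first $n$
bits of a sequence $\omega$.

Counting programs shows that among $N$ distinct strings one has
complexity greater than $\log N-1$, under any fixed condition. If
$\omega$ is recursive, then $C(\omega_{1:n}|n)=O(1)$. The only deeper
fact we need is {\em Chaitin's theorem} \cite{Ch76}, reproved in
\cite{LV95}: given $c$, the number of infinite binary sequences
$\omega$ that satisfy $C(\omega_{1:n})\le\log n+c$ for every $n$ is
finite.

\section{Regular Sets and Finite Automata}\label{sec.reg}

By \cite{LV95}, regularity of $L$ is equivalent to each of the bounds
\begin{equation}\label{eq.lv}
C(\chi^x_{1:n}|n)\le c_L,\qquad
C(\chi^x_{1:n})\le C(n)+c_L,\qquad
C(\chi^x_{1:n})\le\log n+c_L,
\end{equation}
required for all $x$ and $n$ with some constant $c_L$. A nonregular
language violates these bounds by a definite amount.

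\begin{theorem}[Regular KC-Gap]\label{thm.gap}
Let $|\Sigma|\ge2$. There is a constant $c$, depending only on
$\Sigma$, with the following properties.

{\rm (i)} If $L\subseteq\Sigma^*$ is not regular, then for every
$n\ge2$ some $x$ has $C(\chi^x_{1:n}|n)\ge\log\log n-c$.

{\rm (ii)} If $L\subseteq\Sigma^*$ is not regular, then for every
$m\ge2$ there are $x$ and $n$, $m\le n<2m$, with
$C(\chi^x_{1:n})\ge\log n+\log\log n-c$.

{\rm (iii)} Some nonregular $L\subseteq\Sigma^*$ has
$C(\chi^x_{1:n}|n)\le\log\log n+c$ and
$C(\chi^x_{1:n})\le\log n+\log\log n+c$, for all $x$ and all $n\ge2$.
\end{theorem}

\begin{proof}
Let $L$ be nonregular. Write $x\sim_kx'$ if $L_x$ and $L_{x'}$ contain
the same words of length at most $k$. Then $x\sim_{k+1}x'$ iff
$x\sim_0x'$ and $xa\sim_kx'a$ for all $a\in\Sigma$. If $\sim_{k+1}$
were equal to $\sim_k$, so would be all later relations, and $L$ would
have finitely many residuals. Since $\sim_0$ has two classes, $\sim_k$
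therefore has at least $k+2$.

Given $n$, take the largest $k$ such that all words of length at most
$k$ are among the first $n$. Then $n<|\Sigma|^{k+2}$. Hence there are
at least $\log n/\log|\Sigma|$ distinct strings $\chi^x_{1:n}$, which
gives (i). Together, the lengths $m\le n<2m$ contribute at least
$m\log m/\log|\Sigma|$ distinct strings, which gives (ii).

For (iii), let $L$ consist of the words whose length is a power of 2.
Let $h\le\log n$ be the length of the $n$th word. Given $n$, the string
$\chi^x_{1:n}$ is determined by the positions of the powers of 2 in the
list $l(x),\ldots,l(x)+h$. Either $l(x)\le h$, or there is at most one
such position. So from $n$ we can compute a list of at most $2h+3$
candidates. The index in this list gives the first bound. The index in
the concatenation of the lists for $n=2,3,\ldots$ gives the second.
\end{proof}

\begin{remark}
Thus each bound in (\ref{eq.lv}) still implies regularity when $c_L$ is
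replaced by $\log\log n-g(n)$, for any $g(n)\to\infty$. For the first
and third bounds this is best possible. The first bound is needed only
for infinitely many $n$, the same for all $x$. The route through
Chaitin's theorem cannot give this improvement, since uncountably many
sufficiently sparse sequences have
$C(\omega_{1:n}|n)=o(\log\log n)$.
\end{remark}

\section{Deterministic Context-free Languages}\label{sec.dcfl}

\subsection{Kolmogorov Complexity Characterization}

Consider $L=\{0^n1^n:n\ge1\}$. The residual of $0^n$ determines $n$, so
it has no description of constant size. However, for $n\ge3$,
\[ L_{0^n}=\{0^m1^{m+3}:m\ge0\}\cdot L_{0^{n-2}1}. \]
The first factor is independent of $n$. It is also prefix-free, so a
reader moving from left to right knows when it ends. All information
about $n$ sits in the residual of a word shorter than $0^n$. In general
we need several such residuals.

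\begin{definition}
A {\em form} in the variables $Z_1,\ldots,Z_k$, $k\ge0$, is an
expression
\[ F=A_0\cup A_1Z_1\cup\cdots\cup A_kZ_k,\qquad A_i\subseteq\Sigma^*, \]
where $A_1,\ldots,A_k$ are pairwise disjoint, their union is
prefix-free, and no word of $A_0$ has a prefix in that union. For
$i\ge1$, the words of $A_i$ are the {\em exits} labeled $Z_i$, and
$Z_i$ {\em occurs} if $A_i\ne\emptyset$. Putting languages $P_i$ for
the $Z_i$ gives a language $F(P_1,\ldots,P_k)$. We write $\chi^F$ for
the characteristic sequence of
$A_0\cup A_1\#\cup\cdots\cup A_k\#^k$, where $\#$ is a new symbol.
\end{definition}

\begin{definition}
Let $L\subseteq\Sigma^*$. A form $F$, all of whose variables occur, is
a {\em reduction} for the word $x$ if
\[ L_x=F(L_{x_1},\ldots,L_{x_k}) \]
for some words $x_1,\ldots,x_k$ shorter than $x$.
\end{definition}

Every $x$ has the reduction $L_x$, with $k=0$. The issue is whether it
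has a simple one. The words $x_i$ are free of charge. They need not be
prefixes of $x$, and neither they nor $F$ need be computable from $x$.

\begin{theorem}[DCFL KC-Characterization]\label{thm.dcfl}
For $L\subseteq\Sigma^*$, these five conditions are equivalent.

{\rm (i)} $L$ is deterministic context-free.

{\rm (ii)} For some constant $c_L$, every $x$ has a reduction $F$ with
$C(\chi^F_{1:n}|n)\le c_L$ for all $n$.

{\rm (iii)} For some constant $c_L$, every $x$ has a reduction $F$ with
$C(\chi^F_{1:n})\le C(n)+c_L$ for all $n$.

{\rm (iv)} For some constant $c_L$, every $x$ has a reduction $F$ with
$C(\chi^F_{1:n})\le\log n+c_L$ for all $n$.

{\rm (v)} Some finite set of forms contains a reduction for every $x$.
\end{theorem}

\begin{proof}
(i) $\rightarrow$ (ii): It suffices to find finitely many forms, with
recursive characteristic sequences, that include a reduction for every
$x$. Let $M$ be a deterministic pushdown automaton that accepts $L$ by
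final state and reads every input to the end \cite[Chapter~10]{HU79}.
Then $M$ never empties its stack and never makes infinitely many
consecutive $\epsilon$-moves.

There is a constant $e$ such that, in any computation, one move
followed by any number of $\epsilon$-moves raises the stack by at most
$e$. Otherwise some run of $\epsilon$-moves would repeat a state and
top symbol, without in between dropping below the height of the first
occurrence, and so would go on forever.

For a state $r$ and a nonempty stack word $\gamma$, define a form
$F_{r,\gamma}$ by starting $M$ in $(r,\gamma)$. A word $y$ is an exit
if $M$ empties this stack having read exactly $y$. Its label is a pair
$(p,f)$. Here $p$ is the state reached, and the bit $f$ tells whether a
final state has occurred since the last symbol of $y$ was read (since
the start, if $y=\epsilon$). The set $A_0$ consists of the accepted
words that have no exit as a prefix. Let $P_{p,f}(\alpha)$ be the
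language accepted from $(p,\alpha)$, with $\epsilon$ added if $f=1$.
With the top of the stack on the left, the language accepted from
$(r,\gamma\alpha)$ is obtained by putting $P_{p,f}(\alpha)$ for the
variable $(p,f)$ in $F_{r,\gamma}$.

Choose $h$ such that each variable occurring in a form $F_{r,\gamma}$
with $l(\gamma)\le e$ labels an exit of length at most $h$ in that
form. Put $b=e(h+2)$. Consider the configuration of $M$ just after it
reads the last symbol of $x$ (the initial configuration, if
$x=\epsilon$).

{\bf Case 1.} The stack has height at most $b$. There are finitely many
such configurations. We use the reduction $L_x$, which is recursive.

{\bf Case 2.} The configuration is $(q,\beta\alpha)$ with $l(\beta)=b$
and $\alpha$ nonempty. We show that $F_{q,\beta}$, with its
nonoccurring variables dropped, is a reduction for $x$. Take the last
move so far that lifted the stack from height at most $l(\alpha)$ to a
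height above $l(\alpha)$. It produced a configuration
$(r,\gamma\alpha)$ with $1\le l(\gamma)\le e$. Write $x=x'x''$, where
$x'$ had been read at that point. Then $b\le e(l(x'')+1)$, so
$l(x'')>h$.

Let $y$ be an exit of $F_{q,\beta}$ labeled $(p,f)$. Then $x''y$ is an
exit of $F_{r,\gamma}$ with the same label. So $F_{r,\gamma}$ has an
exit $u$ with this label and $l(u)\le h$. Since exits form a
prefix-free set, $u$ is nonempty. Hence $P_{p,f}(\alpha)=L_{x'u}$, and
$x'u$ is shorter than $x$, as required. Only finitely many
$F_{q,\beta}$ arise, and each can be computed by simulating $M$.

(ii) $\rightarrow$ (iii) $\rightarrow$ (iv): A program of bounded
length can be prefixed to a program for $n$ at constant cost, and
$C(n)\le\log n+O(1)$.

(iv) $\rightarrow$ (v): A reduction $F$ is determined by $\chi^F$.
Apply Chaitin's theorem.

(v) $\rightarrow$ (i): For a residual $R$, let $\rho(R)$ be the length
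of a shortest $x$ with $L_x=R$, and use the reduction for that $x$. The
hypotheses of the following claim then hold.

\begin{claim}\label{claim.main}
Let $\cal R$ be the set of residuals of $L$, let $\cal F$ be a finite
set of forms, and let $\rho:{\cal R}\to\{0,1,2,\ldots\}$. Suppose that
for every $R\in\cal R$:

{\rm (a)} $\rho(R_a)\le\rho(R)+1$ for all $a\in\Sigma$;

{\rm (b)} $R=F(R_1,\ldots,R_k)$ for some $F\in\cal F$ and
$R_i\in\cal R$ with $\rho(R_i)<\rho(R)$.

\noindent Then $L$ is a dcfl.
\end{claim}

The claim is proved in the Appendix.
\end{proof}

\begin{remark}
If only reductions with $k=0$ are allowed, Items (ii)--(iv) become the
conditions of Li and Vit\'anyi, and Item (v) becomes that of Myhill and
Nerode. There the automaton is at hand: its states are the residuals.
For $k>0$ one would like to keep iterated reductions on a stack. But
the hypothesis does not say how to get from the reductions for $x$ to
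those for $xa$, and the forms in Item (v) may even be nonrecursive. The
stack symbols have to be constructed.
\end{remark}

\subsection{Applications}

For negative results the following consequence is convenient.

\begin{corollary}\label{cor}
For every dcfl $L$ there is a constant $c$ as follows. For each $x$
there are at most $c$ words $x_i$ shorter than $x$, and a program of at
most $c$ bits that halts on every input $y$. The program correctly
decides whether $xy\in L$, unless $L_{xy'}=L_{x_i}$ for some $i$ and
some prefix $y'$ of $y$.
\end{corollary}

\begin{proof}
Decide the set $A_0$ of the reduction constructed in
(i) $\rightarrow$ (ii).
\end{proof}

The nondeterminism of the languages in the next three examples is
known. They serve to show the method.

\begin{example}
The binary palindromes are not a dcfl. Distinct words $x,x'$ have
distinct residuals, as the suffix $10^m1x^R$ shows for large $m$. So
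the exception in Corollary~\ref{cor} never applies. Then infinitely
many residuals would be decided by programs of at most $c$ bits.
\end{example}

\begin{example}
The language $\{0^n1^m:m=n\mbox{ or }m=2n\}$ is not a dcfl. Take
$x=0^n$, with $n$ large and $C(n)\ge\log n-1$, and let
$y_j=0^j1^{n+j}$. No $L_{0^{n+j}}$ is the residual of a word shorter
than $x$. For $1\le i\le n+j$, the residual of $0^{n+j}1^i$ is
$\{1^{n+j-i},1^{2(n+j)-i}\}$, which determines $n+j$. Each $x_i$
therefore spoils at most one $j$, and for some $j\le c$ the program is
correct on all prefixes of $y_j$. The least $i\ge1$ for which it
accepts $0^j1^i$ is $n+j$. Thus $C(n)=O(1)$, a contradiction.
\end{example}

\begin{example}
Let $L$ be the set of binary words that are not prefixes of the
Thue--Morse sequence. It is context-free \cite{Be86}. Each prefix of
the sequence has a residual shared with no other word, and every other
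word has residual $\Sigma^*$. A reduction for a prefix $x$ must
therefore read $L_x=F(\Sigma^*,\ldots,\Sigma^*)$. Finitely many forms
cannot do this, so $L$ is not a dcfl.

The periodic test of \cite[Corollary~1]{LV95} does not detect this. For
fixed words $s,t$, the suffixes $u$ of $\ldots sst$ have only finitely
many residuals, because the sequence contains no cube. So only finitely
many words $v$ have $c$-bit descriptions given some $L_u$, and only
finitely many $w$ have such descriptions given some $L_{uv}$. The
conclusion $C(w)=O(1)$ of that test is satisfied.
\end{example}

We end with a positive result.

\begin{example}
For $w\in\{0,1\}^*$, let $i(w)$ and $j(w)$ count its 0's and 1's. Let
$L=A\cup B$, where $A=\{w20^{i(w)}\}$ and $B=\{w31^{j(w)}\}$. For
$l(w)\ge2$, put $s=\min(i(w),2)$ and $t=\min(j(w),2)$. Then
$A0^sZ_1\cup B1^tZ_2$ is a reduction for $w$, by the shorter words
$0^{i(w)-s}2$ and $1^{j(w)-t}3$. Words with residual $\{0^r\}$ or
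$\{1^r\}$, $r\ge1$, have the reductions $0Z_1$ and $1Z_1$. Finitely
many residuals remain, so $L$ is a dcfl.

Here the residuals $L_w$ form an infinite grid in the minimal
automaton, which is therefore not a pushdown graph. So the condition of
\cite{MS85}, applied to the minimal automaton, would not characterize
the dcfls.
\end{example}

\section{Questions for Future Research}

(1) Is there a comparable characterization of all context-free
languages, or of the unambiguous ones?

(2) Does Theorem~\ref{thm.dcfl} have a gap like that of
Theorem~\ref{thm.gap}? That is, can $c_L$ be replaced by a recursive
function tending to infinity?

(3) Does Claim~\ref{claim.main} hold without hypothesis (a)?

\section*{Appendix: Proof of Claim~\protect\ref{claim.main}}

We construct a finite set of forms such that reading one symbol turns
each of them into a finite composition of forms in the set. This is a
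first-order grammar, and the step from there to a pushdown automaton is
standard \cite{Co78,Ja10}.

The hypothesis gives equations between languages, whereas the grammar
needs identities between forms. An equation may hold by coincidence,
for special arguments only. We therefore follow many argument tuples at
once, chosen so that each coincidence affects only a few, and we add up
their values of $\rho$.

Forms, and the elimination of variables in Lemma~\ref{lem.elim}, are
familiar from the equivalence problem for deterministic pushdown
automata \cite{Se01,Ja10}. The finiteness arguments in
Lemmas~\ref{lem.pos} and~\ref{lem.cut} were suggested by Takahasi's
theorem on subgroups of free groups \cite{Ta51}.

\subsection*{Forms as Trees}

A word is {\em inner} in a form $F$ if none of its prefixes is an exit.
The inner words and the exits are the {\em nodes} of $F$. Label an
inner word 1 if it is in $A_0$, and 0 otherwise. This makes $F$ a
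labeled tree whose leaves are the exits. A language is a form without
exits, and a variable is a form whose root is an exit.

For a node $y$, let $F_y$ be the subtree at $y$. For a tuple $\sigma$
of forms, $F(\sigma)$ is obtained by attaching $\sigma_i$ at every exit
labeled $Z_i$. Substitution is associative, and
$F(\sigma)_y=F_y(\sigma)$ for every node $y$ of $F$. We treat tuples of
forms componentwise; a node of a tuple is a node of a specified
component.

A sequence of forms {\em converges} to $F$ if, for every $d$, almost
all its members agree with $F$ on the nodes of length at most $d$.
Every sequence of $r$-tuples of forms over a fixed finite set of
variables has a convergent subsequence.

Let $\cal L$ be the set of all languages over $\Sigma$. For a tuple $H$
of forms in $j$ variables, put $\im H=\{H(Q):Q\in{\cal L}^j\}$.

\begin{definition}
A set $V\subseteq{\cal L}^k$ is {\em flat} if it is empty, or is
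contained in $\im H$ for a $k$-tuple $H$ of forms in fewer than $k$
variables. It is {\em thick} if it is not a finite union of flat sets.
In particular, the one-point set ${\cal L}^0$ is thick.
\end{definition}

\begin{lemma}[Elimination]\label{lem.elim}
{\rm (i)} Let $\theta$ be an $r$-tuple of forms in
$Z=(Z_1,\ldots,Z_r)$ and further variables $Z'$, such that no component
is a variable. There is a tuple $H$ of forms in $Z'$ such that, for
tuples of languages, $P=\theta(P,P')$ implies $P=H(P')$.

{\rm (ii)} If $F\ne G$ are forms in the same $k$ variables, then
$\{P\in{\cal L}^k:F(P)=G(P)\}$ is flat.

{\rm (iii)} Every system of equations between forms in $k$ variables
has the same solutions in ${\cal L}^k$ as some finite subsystem.
\end{lemma}

\begin{proof}
(i) Put $\theta^1=\theta$ and $\theta^{n+1}=\theta^n(\theta,Z')$. Exits
of $\theta^n$ with labels in $Z$ have length at least $n$. So
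$\theta^n$ converges to a tuple $H$ in $Z'$ alone. If
$P=\theta(P,P')$, then $P=\theta^n(P,P')$ for all $n$, and so
$P=H(P')$.

(ii) Take a common node $y$ at which the labels differ. If $y$ is inner
in both forms, there is no solution. Otherwise, say, $F_y=Z_i$ and
$G_y\ne Z_i$, and each solution has $P_i=G_y(P)$. This expresses $P_i$
by a fixed form in the other coordinates: directly if $G_y$ is a
variable, and by (i) if it is not.

(iii) Use induction on $k$. If all equations are identities, take the
empty subsystem. Otherwise pick one that is not. If it has no solution,
it suffices alone. If it has, its solutions lie in some $\im H$ with
fewer than $k$ variables, by (ii). Substitute $H$ into the system. By
induction, finitely many of the resulting equations imply the rest.
Take their originals together with the equation picked.
\end{proof}

\begin{lemma}[General Position]\label{lem.pos}
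If $U\subseteq{\cal L}^k$ is thick, there is an infinite sequence
$P^1,P^2,\ldots$ in $U$ such that each flat set contains $P^i$ for at
most $k$ indices $i$.
\end{lemma}

\begin{proof}
For $k=0$ take the constant sequence. Let $k\ge1$. For finite nonempty
$Y\subseteq{\cal L}^k$, let $r(Y)\le k$ be the least $r$ such that
$Y\subseteq\im H$ for a tuple $H$ in $Z_1,\ldots,Z_r$. Call such an $H$
{\em minimal} for $Y$.

We first show that $Y$ has only finitely many minimal tuples. Otherwise
there are distinct minimal tuples $H^n$ converging to some $H$. For
$P\in Y$ write $P=H^n(Q^n(P))$. Suppose $Z_j$ labels an exit $y$ in the
$i$th component of $H$. Then for large $n$ the $j$th coordinate of
$Q^n(P)$ is $(P_i)_y$, independently of $n$. Giving these values to the
variables that occur in $H$ and passing to the limit, we get
$P\in\im H$. By minimality of $r(Y)$, all $r(Y)$ variables occur in
$H$. Hence, for large $n$, the whole tuple $Q^n(P)=Q(P)$ is independent
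of $n$. Two distinct $H^n$ then agree on all $Q(P)$, $P\in Y$. By
Lemma~\ref{lem.elim}(ii), these points lie in $\im H'$ for an $H'$ with
fewer than $r(Y)$ variables. So $Y\subseteq\im H(H')$, a contradiction.

Now choose $P^n\in U$ outside $\im H$ for every $H$ that is minimal for
a nonempty $Y\subseteq\{P^1,\ldots,P^{n-1}\}$ with $r(Y)<k$. This
excludes finitely many flat sets, so the choice is possible. For these
$Y$ we have $r(Y\cup\{P^n\})>r(Y)$. Thus any $k+1$ terms of the
sequence form a set with $r=k$, and such a set is not flat.
\end{proof}

The next lemma turns sufficiently many equations between languages into
one identity between forms. It is essential that the finite set it
provides does not depend on $S$.

\begin{lemma}[Cutting]\label{lem.cut}
Let $G$ be an $r$-tuple of forms in $m$ variables. There is a finite
set $\Cut(G)$ of $r$-tuples of forms, each in at most $m$ variables
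that all occur, with the following property. Let $S$ be an $r$-tuple of
forms in any number $k$ of variables, and suppose that
\[ V=\{P\in{\cal L}^k:S(P)\in\im G\} \]
is not flat. Then $S=G'(\sigma)$ for some $G'\in\Cut(G)$ and some tuple
$\sigma$ of forms in the variables of $S$. Moreover, a node is inner in
$G'$ iff it is inner in both $S$ and $G$.
\end{lemma}

\begin{proof}
Let $G$ have variables $Z_1,\ldots,Z_m$, and let $S$ have variables
$X_1,\ldots,X_k$. Superimpose the trees, and stop each branch at the
first exit of either. Nodes inner in both have the same label in both,
since $V\ne\emptyset$. Give a stopping node its label in $G$ if it is
an exit of $G$, and its label in $S$ otherwise. Call the result
$G\wedge S$. Let $X_i$ $(i\in I)$ and $Z_j$ $(j\in J)$ be the variables
that occur in it. Below, $P$ ranges over $V$, and $Q$ satisfies
$S(P)=G(Q)$.

{\em The identity.} If $y$ is labeled $Z_j$ in $G\wedge S$, then
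$S_y(P)=Q_j$. As $V$ is not flat, Lemma~\ref{lem.elim}(ii) shows that
$S_y$ is the same form $\sigma_j$ for all such $y$. Putting $\sigma_j$
for $Z_j$ in $G\wedge S$, and keeping the $X_i$, gives $S$.

{\em The number of variables.} For $i\in I$ choose a node $y_i$ labeled
$X_i$ in $G\wedge S$. Then $P_i=G_{y_i}(Q)$, and $G_{y_i}$ is not a
variable. In these equations replace $Q_j$ by $\sigma_j(P)$ for
$j\in J$. By Lemma~\ref{lem.elim}(i), the $P_i$ with $i\in I$ are fixed
forms in the $P_i$ with $i\notin I$ and the $Q_j$ with $j\notin J$. So
$V$ lies in the image of a tuple in $(k-|I|)+(m-|J|)$ variables. Since
$V$ is not flat, $|I|+|J|\le m$. Renumber the variables of $S$ so that
$I\subseteq\{1,\ldots,m\}$. Let $\Cut(G)$ be the set of all
$G\wedge S$ obtained in this way.

{\em Finiteness.} Suppose that distinct members $G^n=G\wedge S^n$ of
$\Cut(G)$ converge to $G^\infty$. Like each $G^n$, the limit arises
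from $G$ by cutting off the subtrees at certain inner nodes, and
labeling these nodes by variables $X_i$. Consider all equations
$G_y=G_{y'}$ for which $y$ and $y'$ have the same label $X_i$ in
$G^\infty$. By Lemma~\ref{lem.elim}(iii), finitely many of them imply
the rest. Let $n$ be so large that $G^n$ agrees with $G^\infty$ at the
nodes in these finitely many equations, and at one chosen occurrence of
each variable of $G^\infty$.

Let $S^n(P)=G(Q)$. Then $Q$ satisfies the finite subsystem, because
both sides of an equation for the label $X_i$ equal $P_i$. So $Q$
satisfies the whole system, and $G_y(Q)=P_i$ at {\em every} node $y$
labeled $X_i$ in $G^\infty$. Also $Q_j=\sigma^n_j(P)$ for each $Z_j$
occurring in $G^\infty$, where $\sigma^n$ belongs to $S^n$ as above.
Hence
\[ S^n(P)=G(Q)=G^\infty(\sigma^n(P),P). \]
This holds on a set of tuples $P$ that is not flat. By
Lemma~\ref{lem.elim}(ii), $S^n=G^\infty(\sigma^n,X)$ as forms.
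Superimposing the right-hand side on $G$ gives $G^\infty$. So
$G^n=G^\infty$ for all large $n$, contradicting distinctness.
\end{proof}

\subsection*{Construction of the Automaton}

Assume from now on the hypotheses of Claim~\ref{claim.main}. For each
$R\in\cal R$ fix a form $F^R\in\cal F$ as in (b). Thus $R\in\im F^R$,
and
\begin{equation}\label{eq.down}
\rho(R_w)<\rho(R)\quad\mbox{for every exit $w$ of $F^R$.}
\end{equation}
Let $\cal C$ be the union of the sets $\Cut(F)$, $F\in\cal F$. It is
finite. Choose $D\ge1$ such that in each member of $\cal C$ every
variable labels an exit of length at most $D$.

\begin{definition}
A form $S$ in $k$ variables is {\em generic} if
$U(S)=\{P\in{\cal L}^k:S(P)\in{\cal R}\}$ is thick. An inner word $y$
of $S$ is {\em geodesic} if no shorter node $y'$ has $S_{y'}=S_y$.
\end{definition}

The language $L$, as a form in no variables, is generic. If $S$ is
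generic, then so is each $S_y$ as a form in the same variables, since
$U(S)\subseteq U(S_y)$.

\begin{lemma}[Absorption]\label{lem.abs}
For every generic $S$ there is a number $n(S)$ as follows. Each
geodesic $y$ of $S$ with $l(y)\ge n(S)$ has a factorization $y=uv$,
$1\le l(u)\le n(S)$, such that $S_u=G(\sigma)$ for some $\sigma$ and
some $G\in\cal C$ in which $v$ is inner.
\end{lemma}

\begin{proof}
Let $S$ have $k$ variables. Take $P^1,P^2,\ldots$ in $U(S)$ by
Lemma~\ref{lem.pos}, and put
\[ W=D^2,\qquad B=Wk|{\cal F}|,\qquad N=B(W+1)+1, \]
\[ T=\sum_{i=1}^N\bigl(\rho(S(P^i))+1\bigr),\qquad n(S)=1+W(T+1). \]
Suppose a geodesic $y$ with $l(y)\ge n(S)$ has no such factorization.
Let $S^m$ be the subtree of $S$ at the prefix of $y$ of length $m$, and
let $f_i(m)=\rho(S^m(P^i))$. By (a),
\begin{equation}\label{eq.up}
f_i(m+1)\le f_i(m)+1.
\end{equation}

Call $i$ {\em exceptional at} $m$ if, for $R=S^m(P^i)$, the set
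$\{P:S^m(P)\in\im F^R\}$ is flat. This set contains $P^i$. For fixed
$m$ there are at most $|{\cal F}|$ such sets, so at most $k|{\cal F}|$
indices are exceptional at $m$.

Let $1\le m<n(S)$, and let $i$ not be exceptional at $m$. We show that
\begin{equation}\label{eq.step}
f_i(m+d)\le f_i(m)-1\quad\mbox{for some $d$ with $1\le d\le D$.}
\end{equation}
Put $R=S^m(P^i)$. Lemma~\ref{lem.cut} gives $S^m=G(\sigma)$ with
$G\in\Cut(F^R)$. Write $y=uv$ with $l(u)=m$. By supposition $v$ is not
inner in $G$, so some prefix $w$ of $v$ is an exit of $G$. Since $w$ is
inner in $S^m$, the last assertion of Lemma~\ref{lem.cut} shows that
$w$ is an exit of $F^R$. By (\ref{eq.down}), $f_i(m+l(w))<f_i(m)$; in
particular $w\ne\epsilon$. The form $G$ has an exit $w'$ with the same
label as $w$ and $l(w')\le D$. Then $S_{uw'}=S_{uw}$, so we can replace
$w$ by $w'$ in $y$ without changing $S_y$. As $y$ is geodesic,
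$l(w)\le D$. This proves (\ref{eq.step}).

Now let $m\ge1$ and $m+W\le n(S)$. Suppose $i$ is exceptional at none
of $m,\ldots,m+W-1$. Starting at $m$, apply (\ref{eq.step}) until the
position first exceeds $m+W-D$. This takes at least $D$ steps, and ends
at a position at most $m+W$. By (\ref{eq.up}), the remaining distance
to $m+W$ adds at most $D-1$. Therefore $f_i(m+W)\le f_i(m)-1$.

At most $B$ indices are exceptional somewhere in this window, and for
them $f_i(m+W)\le f_i(m)+W$. So $\Phi=f_1+\cdots+f_N$ satisfies
\[ \Phi(m+W)\le\Phi(m)-(N-B)+BW=\Phi(m)-1. \]
Since $\Phi(1)\le T$, we get $\Phi(n(S))<0$, which is impossible.
\end{proof}

The form $G$ in Lemma~\ref{lem.abs} need not be generic, so we cannot
yet apply that lemma to $G$ in turn. The next lemma repairs this.

\begin{lemma}\label{lem.gen}
For every form $G$ whose variables all occur, there is a finite set
$\Gen(G)$ of generic forms whose variables all occur, with the
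following property. If $S=G(\sigma)$ is generic, then $S=A(\sigma')$
for some $\sigma'$ and some $A\in\Gen(G)$ such that every inner word of
$G$ is inner in $A$.
\end{lemma}

\begin{proof}
Use induction on the number $m$ of variables of $G$. If $G$ is generic,
take $\Gen(G)=\{G\}$. Otherwise
$U(G)\subseteq\im H^1\cup\cdots\cup\im H^s$, where $s\ge0$ and each
$H^t$ has fewer than $m$ variables. For $H\in\Cut(H^t)$, the form
$G(H)$ has fewer than $m$ variables, and they all occur. Let $\Gen(G)$
be the union of the finitely many sets $\Gen(G(H))$.

Let $S=G(\sigma)$ be generic. For $P\in U(S)$ we have
$\sigma(P)\in U(G)$. Since $U(S)$ is thick, for some $t$ the set
$\{P:\sigma(P)\in\im H^t\}$ is not flat. By Lemma~\ref{lem.cut},
$\sigma=H(\tau)$ for some $\tau$ and $H\in\Cut(H^t)$. Hence
$S=(G(H))(\tau)$. Inner words of $G$ are inner in $G(H)$, and the
induction hypothesis for $G(H)$ finishes the argument.
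\end{proof}

\begin{proof}[of Claim~\ref{claim.main}]
Let $\cal A$ consist of $L$ and the members of all $\Gen(G)$,
$G\in\cal C$. This is a finite set of generic forms. Choose $D'$ such
that in each member of $\cal A$ every variable labels an exit of length
at most $D'$. Put
\[ E=D'+\max_{A\in\cal A}n(A),\qquad
{\cal B}=\{A_y:A\in{\cal A},\ y\mbox{ inner in }A,\ l(y)\le E\}, \]
where $A_y$ is regarded as a form in the variables of $A$. A
{\em term} is a variable, or a finite expression $B(t_1,\ldots,t_k)$ in
which $B\in\cal B$ has $k$ variables and the $t_i$ are terms. Each term
denotes a form.

We prove that for every $A\in\cal A$ and every node $y$ of $A$, some
term in the variables of $A$ denotes $A_y$. The proof is by induction
on $l(y)$, for all $A$ simultaneously. If $y$ is an exit, or
$l(y)\le E$, the assertion is immediate. If $y$ is inner but not
geodesic, use a shorter node with the same subtree.

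There remains a geodesic $y$ with $l(y)>E$. Apply Lemma~\ref{lem.abs}
to $A$, and then Lemma~\ref{lem.gen} to the generic form $A_u$. We
obtain $y=uv$ with $1\le l(u)\le n(A)$, and $A_u=A'(\sigma')$ with
$A'\in\cal A$ and $v$ inner in $A'$. Let $w_j$ be an exit of $A'$ of
length at most $D'$, labeled by its $j$th variable. Then
$\sigma'_j=A_{uw_j}$, and so
\[ A_y=A'_v(A_{uw_1},\ldots,A_{uw_k}). \]
Here $l(v)<l(y)$ and $l(uw_j)\le E<l(y)$. By induction, each form on
the right is denoted by a term. Substitution gives a term for $A_y$.

In particular, for each $B\in\cal B$ and $a\in\Sigma$ we can fix a term
$t_{B,a}$ that denotes $B_a$. Define a pushdown automaton as follows.
Its states are the term $L$ and all subterms of the $t_{B,a}$. Its
stack symbols are the argument tuples of the nonvariable states. It
starts in state $L$, with the empty tuple as its only stack symbol.
\begin{itemize}
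\item In state $B(t_1,\ldots,t_k)$ it reads the next symbol $a$, pushes
$(t_1,\ldots,t_k)$, and enters $t_{B,a}$. The state
$B(t_1,\ldots,t_k)$ is final iff the root of $B$ is labeled 1.
\item In state $Z_i$ it pops the top tuple by an $\epsilon$-move, and
enters the $i$th component of that tuple. The state $Z_i$ is not final.
\end{itemize}
The automaton is deterministic, with finitely many states and stack
symbols. The variables of the state always refer to components of the
top tuple, and those of each tuple refer to the tuple below it. By
successive substitution, a configuration therefore denotes a language.
Initially this is $L$. An $\epsilon$-move preserves it, and reading $a$
replaces it by its residual under $a$. So after input $x$ it is $L_x$.

Since $\epsilon$-moves only pop, the automaton then reaches a
nonvariable state $B(t_1,\ldots,t_k)$. The root of $B$ is inner, so
this state is final iff $\epsilon\in L_x$, that is, iff $x\in L$. Hence
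$L$ is a dcfl.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be86} J. Berstel, Every iterated morphism yields a co-CFL,
{\em Inform. Process. Lett.} 22 (1986), 7--9.

\bibitem{Ch76} G.J. Chaitin, Information-theoretic characterizations of
recursive infinite strings, {\em Theoret. Comput. Sci.} 2 (1976),
45--48.

\bibitem{Cho82} L. Chottin, Langages alg\'ebriques et syst\`emes de
r\'e\'ecriture rationnels, {\em RAIRO Inform. Th\'eor.} 16 (1982),
93--112.

\bibitem{Co78} B. Courcelle, A representation of trees by languages I,
II, {\em Theoret. Comput. Sci.} 6 (1978), 255--279, and 7 (1978),
25--55.

\bibitem{Gl03} O. Glier, Kolmogorov complexity and deterministic
context-free languages, {\em SIAM J. Comput.} 32 (2003), 1389--1394.

\bibitem{Ha78} M.A. Harrison, {\em Introduction to Formal Language
Theory}, Addison-Wesley, 1978.

\bibitem{HU79} J.E. Hopcroft and J.D. Ullman, {\em Introduction to
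Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{Ja10} P. Jan\v{c}ar, A short decidability proof for DPDA
language equivalence via first-order grammars, arXiv:1010.4760.

\bibitem{LV95} M. Li and P.M.B. Vit\'anyi, A new approach to formal
language theory by Kolmogorov complexity, {\em SIAM J. Comput.} 24
(1995), 398--410. Numbering follows arXiv:cs/0110040.

\bibitem{Mo56} E.F. Moore, Gedanken-experiments on sequential machines,
in {\em Automata Studies}, Princeton Univ. Press, 1956, 129--153.

\bibitem{MS85} D.E. Muller and P.E. Schupp, The theory of ends,
pushdown automata, and second-order logic, {\em Theoret. Comput. Sci.}
37 (1985), 51--75.

\bibitem{Ru18} A. Rubtsov, A structural lemma for deterministic
context-free languages, in {\em Developments in Language Theory},
Springer, 2018.

\bibitem{Se90} G. S\'enizergues, A characterisation of deterministic
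context-free languages by means of right-congruences, {\em Theoret.
Comput. Sci.} 70 (1990), 213--232.

\bibitem{Se01} G. S\'enizergues, $L(A)=L(B)$? Decidability results from
complete formal systems, {\em Theoret. Comput. Sci.} 251 (2001),
1--166.

\bibitem{Ta51} M. Takahasi, Note on chain conditions in free groups,
{\em Osaka Math. J.} 3 (1951), 221--225.

\bibitem{We83} W. Wechler, Characterization of rational and algebraic
power series, {\em RAIRO Inform. Th\'eor.} 17 (1983), 3--11.

\bibitem{Yu89} S. Yu, A pumping lemma for deterministic context-free
languages, {\em Inform. Process. Lett.} 31 (1989), 47--51.

\end{thebibliography}

\end{document}
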